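# Bilateral Trade with Global Budget Balance: Minimax Regret up to Constant Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In repeated bilateral trade, a learner posts prices to a sequence of sellers and buyers and tries to match the gain from trade of the best fixed price. Bernasconi, Castiglioni, Celli and Fusco showed that this is possible for adversarial valuations if budget balance is required only over the whole horizon. Their regret bounds are $O(\sqrt T\log^{3/2}T)$ with full feedback and $O(T^{3/4}\log^2T)$ with one-bit feedback. Later work proved that the exponent $3/4$ is optimal, leaving polylogarithmic gaps in both models.

We close these gaps. With full feedback the minimax regret is $\Theta(\sqrt T)$, even against adaptive adversaries. With one- or two-bit feedback it is $\Theta(T^{3/4})$ against oblivious adversaries and $\Theta(T^{3/4}\log^{1/4}T)$ against adaptive ones. Finally, we remove all logarithmic factors from the trade-off between regret and external subsidy.

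## 1 Introduction

A seller and a buyer hold private valuations for an item, and an intermediary wants them to trade whenever the buyer values it more. Myerson and Satterthwaite [MS83] showed that in general no truthful, individually rational mechanism achieves this without losing money. Cesa-Bianchi et al. [CCCFL21] introduced an online version of the problem. In each of $T$ rounds a new pair of agents arrives, the learner offers a price to each, and performance is measured against the best fixed price in hindsight.

If the learner may never lose money on a trade, adversarial valuations force linear regret [CCCFL21, AFF22]. Bernasconi et al. [BCCF24] proposed *global budget balance*, under which only the total profit must be nonnegative. They obtained regret $\tilde O(\sqrt T)$ with full feedback and $\tilde O(T^{3/4})$ with one-bit feedback. Their $\Omega(T^{5/7})$ lower bound for partial feedback was raised to $\Omega(T^{3/4})$ by Chen et al. [CJLZ25] and by Lunghi et al. [LCM25].

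The logarithms in the upper bounds have natural explanations. Raising one unit of profit can cost $\log T$ units of gain from trade. Moreover, learning a price resembles learning a threshold on a grid of polynomial size, which ordinarily costs $\sqrt{T\log T}$. This leads to the following question.

> *Which logarithmic factors, if any, are inherent to bilateral trade with global budget balance?*

We show that none is inherent against oblivious adversaries. Against adaptive adversaries, a factor $\log^{1/4}T$ is necessary and sufficient under partial feedback.

| Feedback | Adversary | Previous upper bound | Previous lower bound | **Minimax rate** |
|---|---|---|---|---|
| Full | oblivious | $O(\sqrt T\log^{3/2}T)$ [BCCF24] | $\Omega(\sqrt T)$ [BCCF24] | $\Theta(\sqrt T)$ |
| Full | adaptive | – | $\Omega(\sqrt T)$ [BCCF24] | $\Theta(\sqrt T)$ |
| Partial | oblivious | $O(T^{3/4}\log^2T)$ [BCCF24] | $\Omega(T^{3/4})$ [CJLZ25, LCM25] | $\Theta(T^{3/4})$ |
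| Partial | adaptive | – | $\Omega(T^{3/4})$ [CJLZ25, LCM25] | $\Theta(T^{3/4}\log^{1/4}T)$ |
| Partial, subsidy $T^\beta$ | oblivious | $\tilde O(T^{1-\beta/3})$ [LCM25] | $\Omega(T^{1-\beta/3})$ [LCM25] | $\Theta(T^{1-\beta/3})$ |

*Table 1. The upper bounds in the last column are new, as is the lower bound in the fourth row. In the last row, $\beta\in[3/4,6/7]$.*

### 1.1 Overview of Our Results

- With full feedback, a globally budget balanced algorithm has regret at most $102\sqrt T$ against every adaptive adversary (Theorem 4.2).
- With one-bit feedback, a globally budget balanced algorithm has regret at most $148\,T^{3/4}$ against every oblivious adversary (Theorem 5.2).
- A different tuning of that algorithm has regret $O(T^{3/4}\log^{1/4}T)$ against adaptive adversaries (Theorem 5.2). This is optimal, even with two-bit feedback and budget balance only in expectation (Theorem 5.3).
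- With one-bit feedback and a subsidy $B\ge0$, regret $O\big(T^{5/7}+T/(T^{3/4}+B)^{1/3}\big)$ is achievable against oblivious adversaries (Theorem 6.1).

### 1.2 Challenges and Techniques

**Raising money.** The algorithm of [BCCF24] first collects its entire budget and then spends it. We interleave the two activities over a cascade of stages, each financed by the previous one. Profit is expensive only when the average gain per round is small, and in that case little gain is forgone by diverting many rounds to earning and exploring. Early stages therefore divert many rounds and use very narrow subsidies. Their regrets form a convergent series.

**Learning a threshold.** A subsidized pair of prices captures every beneficial trade captured by any single price between them. We run exponential weights on a dyadic tree, and occasionally stop at an internal node to subsidize its whole interval. The extra gain from stopping cancels the second-order term in the regret of that node.

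**Lower bound.** Our hard distributions make gain from trade *plus* profit maximal on the diagonal, so moving money between rounds does not help. The adversary plants about $\sqrt K$ good prices among $K$ candidates and withdraws each one that the learner tries too often. Unless the learner spends order $K^2\log K$ samples on a constant fraction of the candidates, some planted price is likely to survive.

### 1.3 Further Related Works

**Bilateral trade.** From [BCCF24] we take the use of price pairs just below the diagonal, and the idea of converting gain into profit through price gaps at geometric scales. Estimating gains with a uniformly random price goes back to [CCCFL21, AFF22, CCCFL23]. Our lower bound uses the marginal-preserving perturbations of [CCCFL23] and, like [CJLZ25], exploits the budget constraint to control subsidized prices. Section 6 builds on the adaptive grid of [LCM25]. Jin [Jin26] treats an intermediate feedback model up to logarithmic factors. Ma et al. [MST26] settle the other question left open in [BCCF24]: the optimal competitive ratio against the best feasible distribution of prices is $2$.

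**Online learning.** The regularizer in Lemma 5.1 is due to Audibert and Bubeck [AB10]. Our tree learner combines algorithmic chaining [CGGG17] with a cancellation similar to the one Neu and Zhivotovskiy [NZ20] obtain from abstention. Bacchiocchi et al. [BCC26] recently showed that adaptive adversaries can force regret $\Omega(\sqrt{KT\log K})$ in $K$-armed bandits. Theorem 5.3 is a bilateral trade counterpart of that phenomenon, although its proof does not use their result.

## 2 Repeated Bilateral Trade

**The learning protocol.** In round $t\le T$ the adversary chooses valuations $(s_t,b_t)\in[0,1]^2$. Without seeing them, the learner posts $p_t\in[0,1]$ to the seller and $q_t\in[0,1]$ to the buyer. Let $Z_t(p,q)=\mathbb I\{s_t\le p,\ q\le b_t\}$ indicate a trade, and set
$$\mathrm{GFT}_t(p,q)=(b_t-s_t)Z_t(p,q),\qquad \mathrm{Profit}_t(p,q)=(q-p)Z_t(p,q).$$
We write $\mathrm{GFT}_t(p)$ for $\mathrm{GFT}_t(p,p)$. If $p\le q$, both the gain and the profit are nonnegative.

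**Global budget balance.** Let $B_t$ be the total profit of the first $t$ rounds, with $B_0=0$. An algorithm is *globally budget balanced* if $B_T\ge0$ almost surely. The algorithms of Sections 3–5 always satisfy $p_t-q_t\le B_{t-1}$, so their budget is never negative.

**Feedback models.** After each round the learner sees one of the following:

- the valuations $(s_t,b_t)$ (*full feedback*);
- the two acceptance decisions (*two-bit feedback*);
- the indicator $Z_t(p_t,q_t)$ (*one-bit feedback*).

**Regret.** An *oblivious* adversary fixes all valuations in advance. An *adaptive* adversary may randomize and may use the prices posted in earlier rounds. Let $p^*$ maximize $\sum_{t\le T}\mathrm{GFT}_t(p)$ over $[0,1]$. It is deterministic for an oblivious adversary and random for an adaptive one. The regret is
$$R_T=\mathbb E\sum_{t=1}^T\big(\mathrm{GFT}_t(p^*)-\mathrm{GFT}_t(p_t,q_t)\big).$$

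We write $\mathbb E_t$ for expectation given all earlier rounds and $(s_t,b_t)$. A random set of rounds is *predictable* if the membership of each $t$ is decided before round $t$.

**Known lower bounds.** The following results hold for oblivious adversaries. We use them only to conclude that our upper bounds are tight.

- Every globally budget balanced algorithm has worst-case regret $\Omega(\sqrt T)$ with full feedback [BCCF24, Theorem 4.4], and $\Omega(T^{3/4})$ with two-bit feedback [CJLZ25].
- For $\beta\in[3/4,6/7]$, every two-bit algorithm that guarantees $B_T\ge-T^\beta$ has worst-case regret $\Omega(T^{1-\beta/3})$ [LCM25].
- With no budget constraint, the two-bit regret is still $\Omega(T^{5/7})$. This is [BCCF24, Theorem 5.5], whose proof does not use the constraint, as noted in [LCM25].

## 3 Price Intervals and Multi-Stage Algorithm

We first relate the gain and the profit obtainable from an interval of prices. We then give a meta-algorithm that finances any learner over intervals.

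### 3.1 Intervals for Gain from Trade

For $I=[l,r]\subseteq[0,1]$, *posting $I$* means posting $r$ to the seller and $l$ to the buyer. This loses at most $|I|=r-l$ in profit. Define
$$u_t(I)=(b_t-s_t)^+Z_t(r,l),\qquad v_t(I)=(l-s_t)^+\mathbb I\{l\le b_t\}+(b_t-r)^+\mathbb I\{s_t\le r\}.$$

**Proposition 3.1.** *The functions $u_t$ and $v_t$ take values in $[0,1]$, and $u_t$ is monotone under inclusion. For every $p\in I=[l,r]$,*
$$\mathrm{GFT}_t(p)\le u_t(I),\qquad \mathrm{GFT}_t(r,l)\ge u_t(I)-|I|,\qquad u_t(I)-|I|\le v_t(I)\le u_t(I).$$

*Proof.* Suppose $s_t\le b_t$ and $[s_t,b_t]$ meets $I$. Then $u_t(I)=\mathrm{GFT}_t(r,l)=b_t-s_t$, and $v_t(I)$ is the length of $[s_t,b_t]\setminus I$.

In every other case $u_t(I)=v_t(I)=\mathrm{GFT}_t(p)=0$. Posting $I$ then yields a trade only if $l\le b_t<s_t\le r$, and such a trade has gain at least $-|I|$. All the claims follow. ∎

### 3.2 Random Gaps for Profit

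For an integer $k\ge1$, the routine $\mathrm{Earn}(I,k)$ draws $\delta\in[8^{-k},1]$ with density $1/(\delta\ln 8^k)$. It then posts $((l-\delta)^+,\,l)$ or $(r,\,\min\{r+\delta,1\})$, each with probability $1/2$. Both pairs have $p\le q$.

**Proposition 3.2.** *If $|I|\le8^{-k}$, the expected profit $P$ of $\mathrm{Earn}(I,k)$ in round $t$ satisfies $u_t(I)\le5kP+3\cdot8^{-k}$.*

*Proof.* Let $x_1,x_2$ be the two summands of $v_t(I)$. The $i$-th pair earns $\delta$ whenever $\delta\le x_i$. Hence
$$P\ge\frac{(x_1-8^{-k})^++(x_2-8^{-k})^+}{2k\ln8}\ge\frac{v_t(I)-2\cdot8^{-k}}{2k\ln8}.$$
Conclude using $P\ge0$, $2\ln8\le5$ and $u_t(I)\le v_t(I)+8^{-k}$. ∎

### 3.3 Our Multi-Stage Meta-Algorithm: Cascade

Fix an integer $L\ge1$, and set
$$\rho=4^{-L},\qquad w_k=2^{-k}\rho,\qquad\gamma_k=4^k\rho\qquad(1\le k\le L).$$

> **Cascade.** Run stages $k=L,L-1,\dots,1$ until the horizon ends. Stage $k$ starts a fresh learner $\mathcal A_k$, and each of its rounds proceeds as follows.
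>
> 1. $\mathcal A_k$ proposes an interval $I_t$. The round is *blocked* if the widths proposed in this stage, including $|I_t|$, sum to more than $2w_kT$.
> 2. Independently, do one of the following.
>    - *Earn* (probability $\gamma_k/2$): run $\mathrm{Earn}(I_t,k)$.
>    - *Probe* (probability $\gamma_k/2$): let $\mathcal A_k$ post any pair with $p\le q$.
>    - *Trade* (probability $1-\gamma_k$): post $I_t$, or the single price $1/2$ if the round is blocked.
> 3. If $k\ge2$ and the earning rounds of this stage have collected at least $4w_kT$, end the stage.

Let $\mathcal T_k$ be the set of rounds of stage $k$. It is predictable and may be empty. We say that $\mathcal A_k$ is *$\Lambda_k$-good* if
$$|I_t|\le8^{-k}\quad\text{and}\quad\mathbb E_t|I_t|\le w_k\qquad\text{for all }t\in\mathcal T_k,\tag{W}$$
$$\mathbb E\sum_{t\in\mathcal T_k}\big(\mathrm{GFT}_t(p^*)-(1+\gamma_k)u_t(I_t)\big)\le\Lambda_k.\tag{R}$$

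**Proposition 3.3.** *Cascade always satisfies $p_t-q_t\le B_{t-1}$. If each $\mathcal A_k$ is $\Lambda_k$-good, then*
$$R_T\le\sum_{k=1}^L\Lambda_k+167\rho T+\frac6\rho.$$

*Proof.* We first check the budget. Only unblocked trading rounds have $p_t>q_t$, and stage $L$ has none because $\gamma_L=1$. In stage $k<L$, the gaps $p_t-q_t$ of these rounds sum to at most $2w_kT$. This amount equals $4w_{k+1}T$, which the earning rounds of stage $k+1$ have already collected. So each stage is fully paid for by the previous one.

We now bound the regret of stage $k$. Let $U_k=\mathbb E\sum_{t\in\mathcal T_k}u_t(I_t)$, and let $H_k$ be the expected number of blocked rounds. Given $I_t$, Proposition 3.1 shows that the expected gain in round $t$ is at least
$$(1-\gamma_k)u_t(I_t)-|I_t|-\mathbb I\{t\text{ is blocked}\}.$$
By (W) and (R), the stage contributes at most
$$\Lambda_k+2\gamma_kU_k+w_kT+H_k\tag{1}$$
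to the regret.

If some round is blocked, then $X=\sum_{t\in\mathcal T_k}(|I_t|-\mathbb E_t|I_t|)$ exceeds $w_kT$. This is a sum of martingale differences, and (W) gives $\mathbb EX^2\le8^{-k}w_kT$. By Chebyshev's inequality,
$$H_k\le T\cdot\frac{8^{-k}}{w_kT}=\frac{4^{-k}}\rho.$$

For $k\ge2$, the earning rounds collect at most $4w_kT+1$. Proposition 3.2 and the identity $\gamma_k8^{-k}=w_k$ give
$$\tfrac12\gamma_kU_k\le5k(4w_kT+1)+\tfrac32w_kT.$$
Thus $2\gamma_kU_k\le(80k+6)w_kT+20k$. This also holds for $k=1$, because $2\gamma_1U_1\le16w_1T$.

Finally, sum (1) over $k$, using $\sum_{k\ge1}(80k+7)2^{-k}=167$ and $\sum_{k\le L}20k\le5\cdot4^L=5/\rho$. ∎

## 4 Full Feedback

We now construct $\mathcal A_k$ for full feedback. In probing rounds it simply posts the price $1/2$.

**The tree learner.** Let $m=3k+2$, $\eta=\gamma_k$ and $D=\log_2(1/\eta)$, which is an integer. Divide $[0,1]$ into $2^m$ closed intervals of equal width, called *roots*. Bisect each root repeatedly down to depth $D$. For $0\le j<D$, put
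$$\eta_j=2^{j/2}\eta,\qquad\sigma_j=1-\frac{1-e^{-\eta_j}}{\eta_j}\in[0,\eta_j/2].$$

The learner selects $I_t$ by a random walk down the tree. For a node $V$, let $y_t(V)$ be the expected value of $u_t$ at the endpoint of the round-$t$ walk started from $V$. Full feedback allows the learner to compute it after the round. Let $Y_t(V)$ be the sum of these values over the earlier rounds of the stage. The walk is defined as follows.

- It starts at a root $V$ drawn with probability proportional to $e^{\eta Y_t(V)}$.
- At a node of depth $j<D$, it stops with probability $\sigma_j$. Otherwise it moves to a child $C$ drawn with probability proportional to $e^{\eta_jY_t(C)}$.
- At a leaf, it stops.

**Lemma 4.1.** *The tree learner is $(3k+5)/\gamma_k$-good against every adaptive adversary.*

*Proof.* Every node has width at most $2^{-m}\le8^{-k}$. Also,
$$\mathbb E_t|I_t|\le2^{-m}\Big(\sum_{j<D}\frac{\eta_j}2\,2^{-j}+2^{-D}\Big)\le4\eta\,2^{-m}=w_k.$$
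This proves (W). In the rest of the proof, sums over $t$ range over $\mathcal T_k$, and the inequalities hold for every realization.

Fix a node $V$ of depth $j<D$, and let $x_t$ be its distribution over its two children. For a child $C$, set $\ell_t(C)=u_t(V)-y_t(C)$. This lies in $[0,1]$ by monotonicity of $u_t$. By the definition of the walk,
$$u_t(V)-y_t(V)=(1-\sigma_j)\langle x_t,\ell_t\rangle.$$
Since $u_t(V)$ does not depend on $C$, the distribution $x_t$ is exponential weights on the losses $\ell_t$. Convexity of the exponential gives
$$\ln\sum_Cx_t(C)e^{-\eta_j\ell_t(C)}\le-(1-e^{-\eta_j})\langle x_t,\ell_t\rangle=-\eta_j\big(u_t(V)-y_t(V)\big).$$
The left side telescopes, and its sum over $t$ is at least $-\ln2-\eta_j\sum_t\ell_t(C)$ for either child $C$. The terms $u_t(V)$ cancel, leaving
$$\sum_ty_t(C)-\sum_ty_t(V)\le\frac{\ln2}{\eta_j}.\tag{2}$$

At the roots we use $e^{\eta y}\le1+\eta(1+\eta)y$ for $y,\eta\in[0,1]$. The same telescoping shows that every root $V$ satisfies
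$$\sum_ty_t(V)\le(1+\eta)\sum_t\mathbb E_tu_t(I_t)+\frac m\eta.\tag{3}$$

Take a leaf $J$ containing $p^*$, so that $y_t(J)=u_t(J)\ge\mathrm{GFT}_t(p^*)$. Add (2) along the path from its root to $J$, and then apply (3). Since $\sum_j(\ln2)/\eta_j\le3/\eta$, taking expectations proves (R) with $\Lambda_k=(m+3)/\eta$. ∎

**Theorem 4.2.** *With full feedback, there is a globally budget balanced algorithm with $R_T\le102\sqrt T$ against every adaptive adversary.*

*Proof.* We have $\sum_{k\ge1}(3k+5)4^{-k}=3$. Proposition 3.3 and Lemma 4.1 therefore give $R_T\le167\rho T+9/\rho$. Choose $L$ so that $\rho\sqrt T\in(1/8,1/2]$. The bound is convex in $\rho$, and it is at most $102\sqrt T$ at both endpoints. ∎

## 5 Partial Feedback

### 5.1 Upper Bounds with One-Bit Feedback

We need a subroutine for choosing among $n\ge2$ options whose losses can be sampled only occasionally. It runs on a predictable set $\mathcal T$ of rounds, and $\ell_t\in[0,1]^n$ is determined before the learner randomizes in round $t$.

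> **Selector$(n,\pi)$.** Let $\eta=\sqrt{\pi/T}$, and let $\hat L_t$ be the sum of the earlier estimates. In round $t$, recommend the distribution $x_t$ on $[n]$ that minimizes $\eta\langle x,\hat L_t\rangle-2\sum_j\sqrt{x(j)}$.
>
> With probability $\pi$ the round provides a sample. In that case, draw $i$ from $e_t=\frac12x_t+\frac1{2n}\mathbf 1$, obtain a value $\xi\in[0,1]$ with conditional mean $\ell_t(i)$, and set $\hat\ell_t(i)=\xi/(\pi e_t(i))$. All other estimates of the round are $0$.

**Lemma 5.1.** *Let $\mathcal R(i)=\sum_{t\in\mathcal T}(\langle x_t,\ell_t\rangle-\ell_t(i))$.*

*(a) For each fixed $i$, we have $\mathbb E\,\mathcal R(i)\le4\sqrt{nT/\pi}$.*

*(b) If $2n\ln n\le\pi T$, then $\mathbb E\max_i\mathcal R(i)\le8\sqrt{nT\ln n/\pi}$.*

*Proof.* Let $\Phi(\hat L_t)$ be the minimum value that defines $x_t$. The minimizer is interior, and $\eta\hat L_t(j)-x_t(j)^{-1/2}$ is the same for all $j$. For any distribution $x$, put $d_j=\sqrt{x_t(j)}-\sqrt{x(j)}$. The optimality condition shows that the objective at $x$ equals $\Phi(\hat L_t)+\sum_jd_j^2/\sqrt{x_t(j)}$.

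Since $x_t(j)-x(j)\le2d_j\sqrt{x_t(j)}$ and $\hat\ell_t\ge0$, we obtain
$$\Phi(\hat L_t+\hat\ell_t)-\Phi(\hat L_t)-\eta\langle x_t,\hat\ell_t\rangle\ge\sum_j\min_{d\in\mathbb R}\Big(\frac{d^2}{\sqrt{x_t(j)}}-2\eta\hat\ell_t(j)\sqrt{x_t(j)}\,d\Big)=-\eta^2\sum_jx_t(j)^{3/2}\hat\ell_t(j)^2.$$
Sum over $t$, using $\Phi(0)=-2\sqrt n$ and $\Phi(\hat L)\le\eta\hat L(i)$. For every $i$,
$$\sum_{t\in\mathcal T}\big(\langle x_t,\hat\ell_t\rangle-\hat\ell_t(i)\big)\le\frac{2\sqrt n}\eta+\eta\sum_{t\in\mathcal T}\sum_jx_t(j)^{3/2}\hat\ell_t(j)^2.\tag{4}$$
The estimates are unbiased, and $\mathbb E_t\hat\ell_t(j)^2\le2/(\pi x_t(j))$. So the right side of (4) has expectation at most $2\sqrt n/\eta+2\eta T\sqrt n/\pi=4\sqrt{nT/\pi}$. This proves (a).

For (b), let $M=2n/\pi$ and $\zeta=\sqrt{\ln n/(MT)}$, so that $\zeta\le1/M$. We have $0\le\hat\ell_t(i)\le M$ and $\mathbb E_t\hat\ell_t(i)^2\le M$. It follows that $\mathbb E_te^{\zeta(\hat\ell_t(i)-\ell_t(i))}\le e^{\zeta^2M}$. By Jensen's inequality,
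$$\mathbb E\max_i\sum_{t\in\mathcal T}\big(\hat\ell_t(i)-\ell_t(i)\big)\le\frac{\ln n}\zeta+\zeta MT=2\sqrt{2nT\ln n/\pi}.$$
Adding this to the expectation of (4) proves (b). ∎

**Theorem 5.2.** *With one-bit feedback, there are globally budget balanced algorithms with*

*(a) $R_T\le148\,T^{3/4}$ against every oblivious adversary;*

*(b) $R_T=O(T^{3/4}\log^{1/4}T)$ against every adaptive adversary.*

*Proof.* In stage $k$, divide $[0,1]$ into $n=1/w_k$ closed intervals $J_1,\dots,J_n$ of width $w_k$. The learner $\mathcal A_k$ runs Selector$(n,\gamma_k/2)$ on the losses $\ell_t(i)=1-v_t(J_i)$, and proposes an interval drawn from $x_t$. Condition (W) holds because $w_k\le8^{-k}$.

The probing rounds provide the samples. To sample $J_i=[l,r]$, draw $U$ uniformly from $[0,1]$.

- If $U<l$, post $(U,l)$ and record the trade bit.
- If $U>r$, post $(r,U)$ and record the trade bit.
- Otherwise, post $(l,l)$ and record $0$.

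All these pairs have $p\le q$, and the recorded bit has mean $v_t(J_i)$. We take $\xi$ to be its complement.

Let $J_{i^*}$ contain $p^*$. Proposition 3.1 gives $\mathrm{GFT}_t(p^*)\le v_t(J_{i^*})+w_k$ and $v_t(I_t)\le u_t(I_t)$. So (R) holds with $\Lambda_k=w_kT+\mathbb E\,\mathcal R(i^*)$. Note that $n/\pi=2^{1-k}/\rho^2$.

(a) Here $i^*$ is deterministic, so Lemma 5.1(a) gives
$$\sum_k\Lambda_k\le\rho T+\frac{4\sqrt{2T}}\rho\sum_{k\ge1}2^{-k/2}\le\rho T+\frac{14\sqrt T}\rho.$$
By Proposition 3.3, $R_T\le168\rho T+20\sqrt T/\rho$. Choose $L$ so that $\rho T^{1/4}\in(1/6,2/3]$. The bound is at most $148\,T^{3/4}$ at both endpoints, and hence in between.

(b) We may assume that $T$ is large. Choose $L$ so that $\rho\,(T/\ln T)^{1/4}\in(1/4,1]$. Then $n\le\rho^{-3/2}\le T$ and $2n\ln n/\pi\le32\sqrt{T\ln T}\le T$, so Lemma 5.1(b) applies in every stage. The same summation gives
$$R_T=O\big(\rho T+\sqrt{T\ln T}/\rho\big)=O(T^{3/4}\log^{1/4}T).\qquad∎$$

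**Remark.** The rates in Theorems 4.2 and 5.2 do not require knowing $T$. Restart at every power of two. Each run keeps its own budget nonnegative, and the regret bounds sum geometrically. An unfinished run is analyzed by padding it with valuations $(0,0)$.

### 5.2 $\Omega(T^{3/4}\log^{1/4}T)$ Lower Bound with Two-Bit Feedback

**Theorem 5.3.** *There is a constant $c>0$ such that, for all large $T$, some adaptive adversary forces every two-bit algorithm to satisfy*
$$R_T\ge c\,T^{3/4}(\ln T)^{1/4}+\mathbb E[B_T].$$
*In particular, the regret is $\Omega(T^{3/4}\log^{1/4}T)$ whenever $\mathbb E[B_T]\ge0$.*

The proof has five steps. Throughout, $T$ is large and $K=\lceil3(T/\ln T)^{1/4}\rceil$.

**i) Building the hard distributions.** Put
$$a=\tfrac1{18},\qquad h=a/K,\qquad\varepsilon=\tfrac94a^3/K,\qquad\kappa=20a^3.$$
The base density $f_\emptyset$ equals $9/2$ on $\{0\le s\le12a,\ 0\le b-s\le6a\}$ and vanishes elsewhere.

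Divide $[6a,7a)$ into consecutive half-open *cells* $C_1,\dots,C_K$ of width $h$, with midpoints $c_1,\dots,c_K$. Let $\chi_i$ equal $1$ on the left half of $C_i$ and $-1$ on its right half. Let $\psi$ equal $-1$ on $[8a,9a)$ and $1$ on $[9a,10a]$. Both functions vanish elsewhere. For $S\subseteq[K]$, define
$$f_S(s,b)=f_\emptyset(s,b)+\tfrac92\sum_{i\in S}\chi_i(s)\psi(b).$$
The perturbation is supported inside the support of $f_\emptyset$. Hence $f_S$ is a density, and it has the same marginals as $f_\emptyset$. We write $\mathbb E_S$ for expectation under $f_S$.

The *exploration regions* are $F_i=C_i\times(8a,10a)$, and $F$ is their union. We will use two auxiliary functions:

- $X_i(p)=\int_0^p\chi_i$ lies in $[0,h/2]$, vanishes outside $C_i$, and equals $h/2$ at $c_i$.
- $\Psi(q)=\int_q^1\psi$ lies in $[0,a]$ and vanishes outside $(8a,10a)$.

**ii) Analysis of gain and profit.**

**Lemma 5.4.** *For all $S$ and $i$, we have $\mathbb E_S[\mathrm{GFT}(c_i)]=\frac1{18}+\varepsilon\,\mathbb I\{i\in S\}$. For all $(p,q)$,*
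$$\mathbb E_S[\mathrm{GFT}(p,q)+\mathrm{Profit}(p,q)]\le\frac1{18}+\varepsilon\sum_{i\in S}\mathbb I\{p\in C_i\}+\frac{\varepsilon|S|}K-\kappa\,\mathbb I\{(p,q)\in F\}.$$

*Proof.* First take $S=\emptyset$. Let $z=p-q$, and write $x=b-s$. A trade occurs when $q-x\le s\le p$, an interval of length $(x+z)^+$. On a trade, gain plus profit equals $x-z$. Therefore
$$\mathbb E_\emptyset[\mathrm{GFT}+\mathrm{Profit}]\le\frac92\int_0^{6a}(x^2-z^2)^+\,dx\le\frac1{18}.$$
Equality holds for $p=q\in[6a,12a]$. On $F$ we have $|z|\ge a$, so the bound improves by at least $\frac92\cdot5a^3=22.5a^3$.

Each $i\in S$ adds
$$\Delta_i=\frac92\int_0^p\!\!\int_q^1\chi_i(s)\psi(b)(b-s+q-p)\,db\,ds.$$
We have $\int\psi=\int\chi_i=0$, $\int b\psi(b)\,db=a^2$ and $\int s\chi_i(s)\,ds=-h^2/4$. This gives the following cases.

- If $q\le8a$, then $\Delta_i=\frac92a^2X_i(p)\le\varepsilon\,\mathbb I\{p\in C_i\}$, with equality at $p=c_i$.
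- If $q\ge10a$, or $p$ lies to the left of $C_i$, then $\Delta_i=0$.
- If $8a<q<10a$ and $p$ lies to the right of $C_i$, then $\Delta_i=\frac98h^2\Psi(q)\le\varepsilon/K$.
- If $(p,q)\in F_i$, then $|\Delta_i|\le9ah$.

The last case occurs for at most one $i$, and $9ah\le2.5a^3$ for large $K$. Both claims follow. ∎

**iii) Analysis of the feedback.**

**Lemma 5.5.** *For $(p,q)\notin F$, the law of the two feedback bits does not depend on $S$. For $(p,q)\in F_i$, it is some law $\nu^1$ if $i\in S$ and some law $\nu^0$ otherwise. These laws have full support and satisfy $\sum_o\nu^0(o)^2/\nu^1(o)\le1+K^{-2}$.*

*Proof.* The marginals are fixed, so the law is determined by the probability of a trade. This probability exceeds its base value by $\frac92\Psi(q)\sum_{i\in S}X_i(p)$. That proves the claims about the dependence on $S$. It also shows that $|\nu^1(o)-\nu^0(o)|\le\frac94ah=1/(144K)$ for each outcome $o$.

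On $F$, the four outcomes are implied respectively by the events
$$\{s<6a,\ b>10a\},\qquad\{7a<s<b<8a\},\qquad\{s<2a\},\qquad\{s>10a\}.$$
Under every $f_S$, these have probabilities $1/36$, $1/144$, $1/6$ and $1/6$. Hence
$$\sum_o\frac{\nu^0(o)^2}{\nu^1(o)}-1=\sum_o\frac{(\nu^0(o)-\nu^1(o))^2}{\nu^1(o)}\le\frac{4\cdot144}{(144K)^2}\le K^{-2}.\qquad∎$$

**iv) The adaptive adversary.** Before the first round, the adversary secretly *marks* each cell independently with probability $K^{-1/2}$. Let
$$n_1=\lfloor\tfrac18K^2\ln K\rfloor,\qquad n_2=\lfloor T/(4\sqrt K)\rfloor.$$
Cell $i$ is *live* in round $t$ if fewer than $n_1$ earlier rounds had prices in $F_i$, and fewer than $n_2$ earlier rounds had a seller price in $C_i$. Let $S_t$ be the set of marked live cells. The valuations of round $t$ are drawn from $f_{S_t}$.

The sets $S_t$ decrease with $t$. Let $N$ be the total number of rounds with prices in $F$.

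**Lemma 5.6.** *Uniformly over algorithms, $\Pr[S_T\ne\emptyset]\ge1-o(1)-4\,\mathbb E[N]/(n_1K)$.*

*Proof.* Condition on the learner's random seed. The prices, and hence liveness, are then functions of the past feedback. Let $\mathcal L_i$ be the product of the ratios $\nu^1(o_t)/\nu^0(o_t)$ over the rounds in which $i$ is live and $(p_t,q_t)\in F_i$. Here $o_t$ is the feedback, and the laws are those of the posted pair. The product has at most $n_1$ factors.

By Lemma 5.5, the likelihood of the feedback sequence, as a function of the marks, is proportional to $\prod_{i\text{ marked}}\mathcal L_i$. So the marks remain independent given the feedback. Cell $i$ has posterior probability
$$\frac{K^{-1/2}\mathcal L_i}{1-K^{-1/2}+K^{-1/2}\mathcal L_i}$$
of being marked. This is at least $K^{-3/4}$ if $\mathcal L_i\ge K^{-1/4}$.

Given the marks and the past, each factor of $1/\mathcal L_i$ has mean $1$ if $i$ is marked, and mean at most $1+K^{-2}$ otherwise. Dividing each factor by $1+K^{-2}$ therefore yields a supermartingale, so
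$$\mathbb E[1/\mathcal L_i]\le(1+K^{-2})^{n_1}\le K^{1/8}.$$
By Markov's inequality, $\Pr[\mathcal L_i<K^{-1/4}]\le K^{-1/8}$. Applying it again, with probability at least $1-4K^{-1/8}$ at most $K/4$ cells have $\mathcal L_i<K^{-1/4}$.

Suppose this happens and also $N\le n_1K/4$. At most $N/n_1+T/n_2\le K/2$ cells are not live in round $T$. So at least $K/4$ live cells each have posterior probability at least $K^{-3/4}$ of being marked. The conditional probability that none of them is marked is at most $e^{-K^{1/4}/4}$.

Finally, $\Pr[N>n_1K/4]\le4\,\mathbb E[N]/(n_1K)$, which completes the proof. ∎

**v) Lower bounding the regret.** For each marked cell $i$, at most $n_2$ rounds have both $i\in S_t$ and $p_t\in C_i$. The expected number of marks is $\sqrt K$. Summing Lemma 5.4 over the rounds gives
$$\mathbb E\sum_t\mathrm{GFT}_t(p_t,q_t)+\mathbb E[B_T]\le\frac T{18}+\varepsilon T\Big(\frac14+K^{-1/2}\Big)-\kappa\,\mathbb E[N].\tag{5}$$

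For the benchmark, Lemma 5.4 also gives
$$\sum_t\mathrm{GFT}_t(c_i)=\frac T{18}+\varepsilon\,|\{t:i\in S_t\}|+D_i,$$
where $D_i$ is a sum of martingale differences, each with conditional range at most $1$. Hoeffding's lemma implies $\mathbb E\max_i(-D_i)\le\sqrt{T\ln K}$. A cell in $S_T$ belongs to every $S_t$, so
$$\mathbb E\sum_t\mathrm{GFT}_t(p^*)\ge\frac T{18}+\varepsilon T\Pr[S_T\ne\emptyset]-\sqrt{T\ln K}.\tag{6}$$

Subtract (5) from (6), apply Lemma 5.6, and use $\sqrt{T\ln K}=o(\varepsilon T)$:
$$R_T-\mathbb E[B_T]\ge\Big(\frac34-o(1)\Big)\varepsilon T+\Big(\kappa-\frac{4\varepsilon T}{n_1K}\Big)\mathbb E[N].$$
For large $T$ we have $n_1\ge\frac19K^2\ln K$ and $K^4\ln K\ge16T$. Hence $4\varepsilon T/(n_1K)\le\frac{81}{16}a^3\le\kappa$, and the last term is nonnegative. Thus $R_T-\mathbb E[B_T]\ge\varepsilon T/2$. Since $\varepsilon=\Theta((\ln T/T)^{1/4})$, this proves Theorem 5.3. ∎

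## 6 Learning with a Subsidy

We now allow the learner a subsidy $B$, so that only $B_T\ge-B$ is required. The next result matches the lower bounds quoted in Section 2 over the whole range of $B$.

**Theorem 6.1.** *For every $B\ge0$, there is a one-bit algorithm that guarantees $B_T\ge-B$ and has regret*
$$O\Big(T^{5/7}+\frac T{(T^{3/4}+B)^{1/3}}\Big)$$
*against every oblivious adversary.*

For $B\le T^{3/4}$ this follows from Theorem 5.2(a). Otherwise, assume $T$ is large and put
$$K=\big\lceil\max\{T/B,\,T^{1/7}\}\big\rceil,\qquad\gamma=(K/T)^{1/3}.$$
Then $\gamma K^2\ge1$. It suffices to obtain regret $O(\gamma T)$ while always keeping $p_t-q_t\le1/K$.

As in [LCM25], we refine only those intervals that contain many harmful trades. To avoid logarithmic losses, we give each node its own Selector and make the costs decay geometrically with depth.

**Two estimators.** For $V=[l,r]$, define
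$$g_t(V)=\mathbb I\{l<s_t\le r,\ l\le b_t<r\}=Z_t(r,l)-Z_t(l,l)-Z_t(r,r)+Z_t(l,r).$$
The proof of Proposition 3.1 shows that
$$\mathrm{GFT}_t(p)-\mathrm{GFT}_t(r,l)\le|V|\,g_t(V)\qquad\text{for }p\in V.\tag{7}$$
Posting one of the four pairs uniformly at random gives an unbiased estimate of $g_t(V)$ in $[-4,4]$. Similarly,
$$\mathrm{GFT}_t(r,l)=\int_0^rZ_t(x,l)\,dx+\int_l^1Z_t(r,x)\,dx-|V|\,Z_t(r,l).$$
Choosing one of the three terms at random, with $x$ uniform in its range, gives an unbiased estimate of $\mathrm{GFT}_t(r,l)$ in $[-3,3]$. Each estimate takes one round and uses prices with $p-q\le|V|$.

**The algorithm.** Divide $[0,1]$ into $K$ equal closed intervals, and consider the dyadic trees rooted at them. With $\lambda=2^{1/3}$, a node of depth $j$ has width $\lambda^{-3j}/K$. Its sampling rate and splitting threshold are
$$\pi_j=\lambda^j\gamma/K,\qquad\tau_j=\lambda^{2j}\gamma KT.$$
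Each node is *dormant*, *open* or *split*. Initially the roots are open and all other nodes are dormant.

- An open node $V$ of depth $j$ *offers* its own interval. With probability $\pi_j$ it uses the round to estimate $g_t(V)$, and adds the estimate divided by $\pi_j$ to a counter that starts at $0$. When the counter reaches $\tau_j$, the node becomes split and its children become open, starting from the next round.
- A split node of depth $j$ runs Selector$(2,\pi_j)$ on its children. Its offer is the offer of a child drawn from the recommended distribution.
- A master runs Selector$(K,\gamma)$ on the roots, and forms its offer in the same way.

Let $y_t(V)$ be the expected gain of posting the offer of $V$ in round $t$, and let $\bar y_t$ be that of the master's offer. The Selectors use the losses $(3-y_t(V))/6$. They sample such a loss by drawing an offer of $V$ and estimating its gain.

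The sampling events of the master and of the non-dormant nodes are mutually exclusive. If none occurs, the algorithm posts the master's offer. If their total probability would exceed $1$, the algorithm *halts* and posts the price $1/2$ from then on.

*Proof of Theorem 6.1.* All posted pairs satisfy $p-q\le1/K$, so $B_T\ge-T/K\ge-B$.

We first bound the cost of sampling. Each round has $g_t(V)=1$ for at most one node of each depth. So the number of depth-$j$ nodes with $\sum_tg_t(V)\ge\tau_j/2$ is at most $2T/\tau_j\le2\lambda^{-2j}K$.

Any other node splits only if the error of its counter exceeds $\tau_j/2$. This error is a sum of martingale differences with total variance at most $16T/\pi_j$. By Chebyshev's inequality, such a node splits with probability at most
$$\frac{64T}{\pi_j\tau_j^2}=\frac{64\lambda^{-5j}}{K^2}.$$
There are $\lambda^{3j}K$ nodes of depth $j$, so the expected number that split is at most $66\lambda^{-2j}K$.

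Let $\Pi$ be $\gamma$ plus the sum of the sampling rates of all nodes that are ever opened. Then
$$\mathbb E\,\Pi\le2\gamma+\sum_{j\ge0}132\,\lambda^{-2j}K\,\pi_{j+1}=O(\gamma).$$
The expected number of sampling rounds is at most $T\,\mathbb E\Pi$, and the probability of halting is at most $\mathbb E\Pi$. Together, sampling and halting cost $O(\gamma T)$.

It remains to compare $\bar y_t$ with $\mathrm{GFT}_t(p^*)$ before the halt. Fix a branch $V_0\supset V_1\supset\cdots$ of nodes containing $p^*$. In round $t$ exactly one of them, say $V_{j(t)}$, is open, and its ancestors are split. Therefore
$$\mathrm{GFT}_t(p^*)-\bar y_t=\big(y_t(V_0)-\bar y_t\big)+\sum_{j<j(t)}\big(y_t(V_{j+1})-y_t(V_j)\big)+\big(\mathrm{GFT}_t(p^*)-y_t(V_{j(t)})\big).$$
The branch is deterministic, so Lemma 5.1(a) applies to each Selector along it. We sum over $t$ and take expectations.

- The first term contributes at most $24\sqrt{KT/\gamma}=24\gamma T$.
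- Depth $j$ of the second term contributes at most $24\sqrt{2T/\pi_j}=O(\lambda^{-j/2}\gamma T)$.
- The counter of $V_j$ is unbiased and never exceeds $\tau_j+4/\pi_j$. By (7), the rounds with $j(t)=j$ contribute at most $|V_j|(\tau_j+4/\pi_j)=O(\lambda^{-j}\gamma T)$ to the third term.

Summing over $j$ gives $R_T=O(\gamma T)=O(T^{2/3}K^{1/3})$, which is the claimed bound. ∎

## 7 Final Remarks and Open Problems

We have determined the minimax regret under global budget balance up to constant factors, for full, two-bit and one-bit feedback, and for both oblivious and adaptive adversaries. One bit is as useful as two even at this precision, while adaptivity matters only under partial feedback.

We did not try to optimize the constants. We also leave open the exact logarithmic factor for adaptive adversaries when the subsidy is much larger than $T^{3/4}$. Finally, it would be interesting to know whether Cascade can remove the logarithms from the $\tilde O(T^{2/3})$ bounds for independent valuations [CJLZ25] and for semi feedback [Jin26].
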